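\documentclass{amsart}
\title[Pfaffian singularities of Hilbert schemes]{Pfaffian singularities of Hilbert schemes of points on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\jJ}{\mathcal{J}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

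\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\Ext}{\mathop{\rm Ext}\nolimits}
\newcommand{\Tor}{\mathop{\rm Tor}\nolimits}
\newcommand{\Hilb}{\mathop{\rm Hilb}\nolimits}
\newcommand{\Spec}{\mathop{\rm Spec}\nolimits}
\newcommand{\Jac}{\mathop{\rm Jac}\nolimits}
\newcommand{\Pf}{\mathop{\rm Pf}\nolimits}
\newcommand{\spf}{\mathop{\rm pf}\nolimits}
\newcommand{\Gr}{\mathop{\rm Gr}\nolimits}
\newcommand{\gr}{\mathop{\rm gr}\nolimits}
\newcommand{\GL}{\mathop{\rm GL}\nolimits}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the local structure of the Hilbert scheme of $d$ points on $\mathbb{A}^3$ at the quotient of an Artinian local Gorenstein algebra by its socle. If the Gorenstein algebra has $2k+1\ge 5$ minimal relations, then the tangent space has dimension $3d+6$, and the singularity is the critical locus of the generic Pfaffian of size $2k+2$. For every $d\ge 13$, this disproves Hu's conjecture that a smoothable point with tangent space of dimension $3d+6$ has the singularity of the cone over $\Gr(2,6)$. As $d$ varies, infinitely many singularity types occur at such points.
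\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Let $X$ be a smooth quasi-projective variety over $\CC$, and $\Hilb^d(X)$ the Hilbert scheme of its subschemes of length $d$. It is smooth if $X$ is a surface~\cite{Fog}, while its singularities are arbitrarily bad, up to retraction, if $X$ has large dimension~\cite{Jel}. The case of threefolds lies in between. Local questions in this case reduce to
\begin{align*}
H_d:=\Hilb^d(\mathbb{A}^3).
\end{align*}
The scheme $H_d$ is the critical locus of a function on a smooth variety (cf.~\cite{BBS}), and it is the basic local model of Donaldson-Thomas theory. It is singular for $d\ge 4$, and reducible for $d\gg 0$ by~\cite{Iar}. The closure of the locus of reduced subschemes is an irreducible component of dimension $3d$, whose points are called \textit{smoothable}.

Few singularities of $H_d$ have been described explicitly. The first one was found by Katz~\cite{Katz}: near the square of a maximal ideal, $H_4$ is the product of $\mathbb{A}^3$ with the affine cone
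\begin{align*}
\widehat{\Gr}(2,6)\subset \mathbb{A}^{15}
\end{align*}
over the Pl\"ucker embedding of the Grassmannian. This cone is the critical locus of the Pfaffian of a $6\times 6$ skew-symmetric matrix, a description which Dimca-Szendr\H{o}i~\cite{DS} used to study the vanishing cycles on $H_4$.

\subsection{Hu's conjecture}
Hu~\cite{Hu} determined the local structure of $H_d$ for $d\le 7$. He found that, in this range, the singularity type at a point $z$ depends only on the \textit{extra dimension}
\begin{align*}
\dim T_zH_d-3d.
\end{align*}
The extra dimension of Katz's point is $6$. Hu conjectured that $6$ is the least extra dimension of a smoothable singular point, and that this value characterizes Katz's singularity. The latter conjecture is the subject of this paper. We state it in the form given in~\cite[Section~1.3]{JRS}.
\begin{conj}\emph{(\cite[Conjecture~4.31]{Hu})}\label{intro:conj}
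Let $z\in H_d$ be a smoothable point with $\dim T_zH_d=3d+6$. Then $(H_d,z)$ is smoothly equivalent to the vertex of $\widehat{\Gr}(2,6)$.
\end{conj}
Hu proved Conjecture~\ref{intro:conj} for $d\le 7$. Using linkage, Jelisiejew-Ramkumar-Sammartano~\cite{JRS} proved it, for all $d$, at Borel-fixed ideals and at a class of monomial ideals which they call tripods.

\subsection{Gorenstein algebras modulo their socles}
We show that Katz's singularity is the first member of an infinite series of singularities of extra dimension $6$. For $k\ge 1$, let
\begin{align*}
P_k:=\{\mbox{skew-symmetric } (2k+2)\times(2k+2) \mbox{ matrices of corank}\ge 4\}.
\end{align*}
This is a variety of codimension $6$ in the space of skew-symmetric matrices. It is the critical locus of the Pfaffian, and $P_2=\widehat{\Gr}(2,6)$.

Let $S=\CC[[x_1,x_2,x_3]]$, with maximal ideal $\fm$. Let $J\subset S$ be an $\fm$-primary ideal such that $S/J$ is Gorenstein and is not a complete intersection. By Buchsbaum-Eisenbud~\cite{BE}, the minimal number of generators of $J$ is $2k+1$ for some $k\ge 2$. We set
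\begin{align*}
I:=J:\fm, \quad d:=\dim_{\CC}S/I.
\end{align*}
Thus $S/I$ is the quotient of $S/J$ by its socle. Rings of this form were studied by Teter~\cite{Tet}. Our main result is the following:
\begin{thm}\emph{(Theorem~\ref{thm:main})}\label{intro:main}
The point $[I]\in H_d$ is smoothable, its tangent space has dimension $3d+6$, and there is an isomorphism
\begin{align*}
\widehat{\oO}_{H_d,[I]}\cong \widehat{\oO}_{P_k,0}[[t_1,\ldots,t_e]], \quad e=3d+6-\binom{2k+2}{2}.
\end{align*}
\end{thm}
No homogeneity or genericity of $J$ is assumed. The ideal of $P_k$ is generated in degree $k$, so the vertices of the cones $P_k$ are pairwise not smoothly equivalent. This gives a negative answer to Conjecture~\ref{intro:conj}:
\begin{thm}\emph{(Theorem~\ref{thm:counter})}\label{intro:main2}
Let $X$ be a smooth quasi-projective threefold, $k\ge 2$, and
\begin{align*}
d\ge \frac{k(k+1)(2k+1)}{6}-1.
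\end{align*}
Then $\Hilb^d(X)$ has a smoothable point with tangent space of dimension $3d+6$, at which it is smoothly equivalent to $(P_k,0)$. In particular, Conjecture~\ref{intro:conj} is false for every $d\ge 13$.
\end{thm}
So the conjecture cannot be repaired by replacing $\widehat{\Gr}(2,6)$ with a finite list of singularities. An explicit counterexample of colength $13$ is the ideal
\begin{align*}
(xy^2,\ yz^2,\ zx^2,\ xyz,\ x^2y-z^3,\ y^2z-x^3,\ z^2x-y^3,\ x^3y)
\end{align*}
in the variables $x,y,z$ (cf.~Subsection~\ref{subsec:klein}).

\subsection{Idea of the proof}
We do not compute the equations of $H_d$ directly. Instead we study deformations of the flag $J\subset I$, which can be described starting from either of its two members.

Starting from $J$, a deformation of the flag is a deformation of $\Spec S/J$ together with a point on it. By the Buchsbaum-Eisenbud theorem, this space is cut out by the $2k+1$ submaximal Pfaffians $\spf_j(M)$ of a generic skew-symmetric matrix $M$ of size $2k+1$. Starting from $I$, it is a deformation of $I$ together with a quotient of length one. Comparing the two descriptions, we find coordinates $(b_1,\ldots,b_{2k+1},M,t)$ on a minimal smooth ambient space of $H_d$ at $[I]$ such that, as schemes,
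\begin{align}\label{intro:slice}
H_d\cap\{b=0\}=\{b=0,\ \spf_1(M)=\cdots=\spf_{2k+1}(M)=0\}.
\end{align}

This determines only a slice of $H_d$. To recover the whole, we use that $H_d$ is the critical locus of a function $W$. After a change of coordinates, the equality (\ref{intro:slice}) forces
\begin{align*}
W=\sum_{j=1}^{2k+1}b_j\spf_j(M)+(\mbox{terms of degree}\ge 2\mbox{ in }b).
\end{align*}
The first term is the generic Pfaffian of size $2k+2$. Since $[I]$ is smoothable, the critical locus of $W$ has codimension at most $6$, and we show that this allows all the remaining terms to be removed.

\subsection{Related works and remaining questions}
Flags of ideals whose colengths differ by one are a classical tool for Hilbert schemes of surfaces, see for example~\cite{ES}. For threefolds, flags with Gorenstein subquotients are used in~\cite{JRS} to prove smoothness of certain points. Here we use such a flag to identify a singular point.

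We do not settle Hu's other conjecture~\cite[Conjecture~4.25]{Hu}, that every smoothable singular point has extra dimension at least $6$. It holds in a neighborhood of the points considered here, by Corollary~\ref{cor:nbhd}. We also do not address whether Conjecture~\ref{intro:conj} holds for all monomial ideals, or whether the $P_k$ exhaust the singularities of extra dimension $6$.

\subsection{Plan of the paper}
In Section~\ref{sec:Pf}, we recall Pfaffian varieties and give a criterion for a power series to be equivalent to a generic Pfaffian. In Section~\ref{sec:flag}, we study deformations of the flag $J\subset I$ and construct the coordinates in (\ref{intro:slice}). In Section~\ref{sec:main}, we prove Theorem~\ref{intro:main} and Theorem~\ref{intro:main2}. Section~\ref{sec:ex} contains examples.

\subsection{Notation and convention}
We work over $\CC$. We denote by $\cC$ the category of complete Noetherian local $\CC$-algebras with residue field $\CC$. For $T\in\cC$, its maximal ideal is $\fm_T$, and $S_T:=T[[x_1,x_2,x_3]]$. An ideal of colength $d$ in $S$ is identified with a point of $H_d$ supported at the origin.

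Vectors are columns, and $v^{\top}$ is the transpose of $v$. The ideal generated by the entries of a vector or a matrix $v$ is written $(v)$, and we say that $v$ lies in an ideal if all of its entries do. A \textit{relation matrix} for a vector $g$ is a matrix whose rows generate the module of relations among the entries of $g$. For a power series $W$, the ideal generated by its partial derivatives is $\Jac(W)$. \textit{Smooth equivalence} is the equivalence relation on pointed schemes of finite type generated by smooth morphisms preserving the base points~\cite{Vak}.

\section{Pfaffian varieties and Pfaffian potentials}\label{sec:Pf}
In this section, we collect the facts on Pfaffians which are used later. We then prove Proposition~\ref{prop:criterion}, which recognizes the generic Pfaffian from a slice of its critical locus.

\subsection{Pfaffian varieties}\label{subsec:Pfvar}
The skew-symmetric $N\times N$ matrices of rank at most $2r$ form an irreducible variety of codimension $\binom{N-2r}{2}$. Its ideal is generated by the Pfaffians of the principal submatrices of size $2r+2$. It is normal and Gorenstein, and has rational singularities. For these facts, see~\cite{KL} and~\cite[Section~6.4]{Wey}. Its completed local ring at the origin is a domain, because the associated graded ring is a domain.

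\begin{lem}\label{lem:distinct}
For $k\ge 2$, the pointed varieties $(P_k,0)$ are pairwise not smoothly equivalent.
\end{lem}
\begin{proof}
Write a non-regular ring $R\in\cC$ as $Q/\fj$, where $Q$ is a power series ring and $\fj\subset\fm_Q^2$. The largest integer $l$ with $\fj\subset\fm_Q^l$ is the first degree in which the map
\begin{align*}
\mathrm{Sym}^{l}(\fm_R/\fm_R^2)\to \fm_R^l/\fm_R^{l+1}
\end{align*}
is not injective. So it depends only on $R$, and it does not change when $R$ is replaced by $R[[t]]$. Therefore it is an invariant of smooth equivalence. The ideal of $P_k$ is generated by Pfaffians of size $2k$, so $l=k$ for $R=\widehat{\oO}_{P_k,0}$.
\end{proof}

\subsection{Gorenstein ideals of height three}
Let $M$ be a skew-symmetric matrix of odd size $n$. We denote by $\spf(M)$ the vector whose $j$-th entry $\spf_j(M)$ is $(-1)^{j+1}$ times the Pfaffian of $M$ with the $j$-th row and column removed. If $M$ has entries in a ring $T$, there is a complex
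\begin{align}\label{BE}
0\longrightarrow T\stackrel{\spf(M)}{\longrightarrow} T^n\stackrel{M}{\longrightarrow} T^n\stackrel{\spf(M)^{\top}}{\longrightarrow} T.
\end{align}
\begin{thm}\emph{(\cite[Theorem~2.1]{BE}, \cite{Her})}\label{thm:BE}
Let $T$ be a regular local ring.

(i) If $M$ lies in the maximal ideal and $(\spf(M))$ has height three, then $T/(\spf(M))$ is Gorenstein, and (\ref{BE}) is its minimal free resolution.

(ii) Every ideal $\fa\subset T$ of height three with $T/\fa$ Gorenstein arises as in (i).

(iii) For such an ideal, $\fa/\fa^2$ is a maximal Cohen-Macaulay $T/\fa$-module.
\end{thm}

\subsection{A criterion for Pfaffian potentials}
We fix $k\ge 2$ and $e\ge 0$, and put $n=2k+1$. Let $M=(m_{ij})$ be a generic skew-symmetric $n\times n$ matrix. Let $b=(b_1,\ldots,b_n)^{\top}$ and $t=(t_1,\ldots,t_e)^{\top}$ be further variables. We set
\begin{align}\label{def:Q}
Q_0:=\CC[[M,t]],\quad Q:=Q_0[[b]],\quad \fa:=(\spf(M))\subset Q_0,
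\end{align}
where $M$ stands for the variables $m_{ij}$ with $i<j$. The maximal ideal of $Q_0$ is denoted by $\fn$. The ideal $\fa$ is prime of height three, and $\fa\subset\fn^2$. Expanding along the last column, we have
\begin{align*}
\Phi:=b^{\top}\spf(M)=\Pf\left(\begin{array}{cc} M & b\\ -b^{\top} & 0\end{array}\right).
\end{align*}
The partial derivatives of $\Phi$ in $b$ and $M$ are, up to sign, the Pfaffians of the principal submatrices of size $2k$ of the above matrix. Hence
\begin{align}\label{JacPhi}
Q/\Jac(\Phi)\cong\widehat{\oO}_{P_k,0}[[t_1,\ldots,t_e]],
\end{align}
and this is a domain of dimension $\dim Q-6$.

We will use twice that a power series over $\CC$ without constant term lies in the radical of its Jacobian ideal (cf.~\cite[Corollary~7.1.4]{HS}).

\begin{lem}\label{lem:linear}
Let $W\in\fm_Q^3$ satisfy
\begin{align}\label{cond:slice}
\Jac(W)+(b)=\fa Q+(b).
\end{align}
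Then there is an automorphism of $Q$ which takes $W$ into $\Phi+(b)^2$.
\end{lem}
\begin{proof}
We write
\begin{align*}
W=W_0+b^{\top}w+b^{\top}h(b)\,b,
\end{align*}
where $W_0\in Q_0$, $w\in Q_0^n$, and $h(b)$ is an $n\times n$ matrix over $Q$. Since $W\in\fm_Q^3$, we can take $h(b)$ to lie in $\fm_Q$. The condition (\ref{cond:slice}) says that
\begin{align}\label{W0w}
\Jac(W_0)+(w)=\fa
\end{align}
in $Q_0$.

We first show that $W_0\in\fa^2$. Since $\fa$ is a prime ideal containing $\Jac(W_0)$, we have $W_0\in\fa$. By (\ref{W0w}), the class of $W_0$ is in the kernel of the gradient map
\begin{align*}
\fa/\fa^2\to (Q_0/\fa)^{\oplus\dim Q_0}.
\end{align*}
This map is injective at the generic point of $\Spec Q_0/\fa$, by the Jacobian criterion. Its source is torsion free by Theorem~\ref{thm:BE} (iii). So it is injective, and $W_0\in\fa^2$.

As $\fa\subset\fn^2$, it follows that $\Jac(W_0)\subset\fn\fa$. By (\ref{W0w}) and Nakayama's lemma, we have $(w)=\fa$. In particular $W_0=w^{\top}Dw$ for some matrix $D$ over $Q_0$.

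We next remove the term $W_0$. For an $n\times n$ matrix $\Gamma$ over $Q_0$, we have
\begin{align*}
W|_{b=\Gamma w}=w^{\top}\left(D+\Gamma^{\top}+\Gamma^{\top}h(\Gamma w)\Gamma\right)w.
\end{align*}
Consider the map
\begin{align*}
\Theta(\Gamma):=-\left(D+\Gamma^{\top}h(\Gamma w)\Gamma\right)^{\top}.
\end{align*}
Both $w$ and $h(\Gamma w)$ lie in $\fn$. So if $\Gamma\equiv\Gamma'$ modulo $\fn^r$, then $\Theta(\Gamma)\equiv\Theta(\Gamma')$ modulo $\fn^{r+1}$. By completeness $\Theta$ has a fixed point $\Gamma$, and for it we have $W|_{b=\Gamma w}=0$.

The substitution $b\mapsto b+\Gamma w$ is an automorphism of $Q$. It takes $W$ into $b^{\top}w'+(b)^2$, where
\begin{align*}
w'_j=\left.\frac{\partial W}{\partial b_j}\right|_{b=\Gamma w}\equiv w_j \mod \fn\fa.
\end{align*}
Thus $w'$ generates $\fa$. Since $\spf(M)$ is a minimal system of generators of $\fa$, we have $w'=U\spf(M)$ for some $U\in\GL_n(Q_0)$. The further substitution $b\mapsto (U^{\top})^{-1}b$ gives the result.
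\end{proof}

\begin{lem}\label{lem:higher}
Let $W\in\Phi+(b)^2$ satisfy
\begin{align}\label{cond:dim}
\dim Q/\Jac(W)\ge\dim Q-6.
\end{align}
Then there is an automorphism of $Q$ which takes $W$ to $\Phi$.
\end{lem}
\begin{proof}
We use the $(b)$-adic filtration of $Q$. Its associated graded ring is $Q_0[b]$, graded by the degree in $b$. Let $\fp\subset Q_0[b]$ be the ideal generated by the elements $\partial\Phi/\partial b_j$ of degree zero and the elements $\partial\Phi/\partial m_{ij}$ of degree one. Since $\fp$ is homogeneous, $Q_0[b]/\fp$ is the associated graded ring of (\ref{JacPhi}), and is also a subring of it. So $Q_0[b]/\fp$ is a domain of dimension $\dim Q-6$.

The above generators of $\fp$ are the initial forms of $\partial W/\partial b_j$ and $\partial W/\partial m_{ij}$. Therefore we have a surjection
\begin{align}\label{grsurj}
Q_0[b]/\fp\twoheadrightarrow\gr_{(b)}\left(Q/\Jac(W)\right).
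\end{align}
The target has the same dimension as $Q/\Jac(W)$, while every proper quotient of the source has dimension less than $\dim Q-6$. By (\ref{cond:dim}), the map (\ref{grsurj}) is an isomorphism. This has two consequences:
\begin{itemize}
\item The initial form of every non-zero element of $\Jac(W)$ lies in $\fp$.
\item The ring $Q/\Jac(W)$ is a domain, and hence $W\in\Jac(W)$.
\end{itemize}

Suppose that $W\neq\Phi$. Let $W_r$ be the initial form of $W-\Phi$, of degree $r\ge 2$. The element
\begin{align*}
\sum_{j=1}^n b_j\frac{\partial W}{\partial b_j}-W
\end{align*}
lies in $\Jac(W)$, and its initial form is $(r-1)W_r$. Hence $W_r\in\fp$, and we can write
\begin{align*}
W_r=\sum_{j}u_j\frac{\partial\Phi}{\partial b_j}+\sum_{i<j}v_{ij}\frac{\partial\Phi}{\partial m_{ij}},
\end{align*}
with $u_j$ homogeneous of degree $r$ and $v_{ij}$ homogeneous of degree $r-1$. Let $\sigma_r$ be the endomorphism of $Q$ given by
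\begin{align*}
b_j\mapsto b_j-u_j,\quad m_{ij}\mapsto m_{ij}-v_{ij},\quad t\mapsto t.
\end{align*}
It satisfies $\sigma_r(F)\equiv F$ modulo $(b)^{l+r-1}$ for all $l\ge 0$ and $F\in(b)^l$. In particular, it is an automorphism. By the Taylor expansion we have
\begin{align*}
\sigma_r(\Phi)\equiv\Phi-W_r \mod (b)^{2r-1}.
\end{align*}
Since $2r-1\ge r+1$, we conclude that $\sigma_r(W)\in\Phi+(b)^{r+1}$.

The series $\sigma_r(W)$ again satisfies the hypotheses of the lemma, so we can repeat the construction. As $\sigma_r$ is the identity modulo $(b)^{r-1}$, the compositions converge to an automorphism of $Q$ which takes $W$ to $\Phi$.
\end{proof}

The condition (\ref{cond:dim}) is invariant under automorphisms of $Q$. So the two lemmas give the following criterion:
\begin{prop}\label{prop:criterion}
If $W\in\fm_Q^3$ satisfies (\ref{cond:slice}) and (\ref{cond:dim}), then there is an automorphism of $Q$ which takes $W$ to $\Phi$.
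\end{prop}

\section{Deformations of a Gorenstein ideal and its socle}\label{sec:flag}
Throughout this section, $J\subset S$ is an $\fm$-primary ideal with $S/J$ Gorenstein, minimally generated by $n=2k+1$ elements, where $k\ge 2$. We put $I=J:\fm$ and $d=\dim_{\CC}S/I$, so that $J$ has colength $d+1$. We also set
\begin{align*}
R:=\widehat{\oO}_{H_d,[I]},\quad B:=\widehat{\oO}_{H_{d+1},[J]},\quad e:=3d+6-\binom{n+1}{2}.
\end{align*}
The aim is to prove Proposition~\ref{prop:slice}, which provides the condition (\ref{cond:slice}) for the ring $R$.

\subsection{Deformations of ideals}\label{subsec:def}
A \textit{deformation} of $I$ over $T\in\cC$ is an ideal $\iI_T\subset S_T$ which reduces to $I$ modulo $\fm_T$, and such that $S_T/\iI_T$ is flat over $T$. The quotient is then a free $T$-module of rank $d$. The functor of deformations of $I$ is represented by $R$, and we denote the universal ideal by $\iI\subset S_R$. Likewise we have the universal ideal $\jJ\subset S_B$.

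We use the following standard consequences of flatness and Nakayama's lemma. Let $g$ be a vector of elements of $\iI_T$ whose reduction $g_0$ generates $I$. Then $g$ generates $\iI_T$. Every relation matrix $N_0$ for $g_0$ lifts to a matrix $N$ over $S_T$ with $Ng=0$. Every such lift is a relation matrix for $g$, and remains one after any base change in $\cC$. The same statements hold for $J$.

\subsection{Deformations of the Gorenstein ideal}
By Theorem~\ref{thm:BE}, there is a skew-symmetric $n\times n$ matrix $M_0$, lying in $\fm$, such that $J$ is generated by
\begin{align*}
f:=\spf(M_0),
\end{align*}
and $M_0$ is a relation matrix for $f$. In particular $J\subset\fm^2$. We recall the following consequence of the Buchsbaum-Eisenbud theorem:
\begin{thm}\emph{(\cite{Kle}, see also~\cite{CN})}\label{thm:Kle}
Every finite Gorenstein subscheme of $\mathbb{A}^3$ is smoothable, and is a smooth point of the Hilbert scheme.
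\end{thm}
Thus $B$ is a power series ring in $3d+3$ variables, and $S_B$ is a power series ring in $3d+6$ variables. The ring $S_B/\jJ$ is Gorenstein, since it is flat over $B$ with Gorenstein fiber. The ideal $\jJ$ has height three and is minimally generated by $n$ elements. By Theorem~\ref{thm:BE} again, we have
\begin{align*}
\jJ=(\spf(\mM))
\end{align*}
for a skew-symmetric $n\times n$ matrix $\mM$ lying in the maximal ideal of $S_B$.
\begin{lem}\label{lem:generic}
The entries $\mM_{ij}$ with $i<j$ are part of a regular system of parameters of $S_B$.
\end{lem}
\begin{proof}
Let $Z$ be a generic skew-symmetric $n\times n$ matrix, and $T=\CC[[Z]]$. The complex (\ref{BE}) for the matrix $M_0+Z$ over $S_T$ is acyclic modulo $\fm_T$. Hence it is acyclic, and $(\spf(M_0+Z))$ is a deformation of $J$ over $T$. This deformation is induced by a morphism $\varphi\colon B\to T$.

The matrices $\varphi(\mM)$ and $M_0+Z$ present the same ideal of $S_T$. Comparing the Fitting ideals generated by their entries, we get $(\varphi(\mM))=(M_0+Z)$. The latter ideal spans a subspace of dimension $\binom{n}{2}$ in the cotangent space of $S_T$. Therefore the $\binom{n}{2}$ elements $\varphi(\mM_{ij})$, $i<j$, are linearly independent in that space. It follows that the $\mM_{ij}$ are linearly independent in the cotangent space of $S_B$.
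\end{proof}

\subsection{A presentation of the universal ideal}
We choose $s_0\in S$ whose class generates the socle of $S/J$. Then $I=(f,s_0)$. The next lemma is known (cf.~\cite{DKT}), and we include a short proof.
\begin{lem}\label{lem:socle}
We have $\fm s_0\subset\fm J$.
\end{lem}
\begin{proof}
Let $\iota\colon\CC\to S/J$ be the $S$-linear map sending $1$ to $s_0$. It lifts to a morphism $K_{\bullet}\to F_{\bullet}$ of minimal free resolutions. The induced map on $\Tor_1^S(-,\CC)$ is
\begin{align}\label{Tor1}
\fm/\fm^2\to J/\fm J,\quad x\mapsto xs_0.
\end{align}
The duals of $F_{\bullet}$ and $K_{\bullet}$ are minimal free resolutions of $\Ext^3_S(S/J,S)\cong S/J$ and $\Ext_S^3(\CC,S)\cong\CC$. So the transpose of (\ref{Tor1}) is the map
\begin{align*}
\Tor_2^S(S/J,\CC)\to\Tor_2^S(\CC,\CC)
\end{align*}
induced by an $S$-linear map $S/J\to\CC$. Since $J\subset\fm^2$, it factors through the natural map $\Tor_2^S(S/\fm^2,\CC)\to\Tor_2^S(\CC,\CC)$. The last map is zero, since it preserves the internal grading, its source is concentrated in degree $3$, and its target in degree $2$.
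\end{proof}
By Lemma~\ref{lem:socle}, there is a $3\times n$ matrix $E_0$, lying in $\fm$, with $xs_0=E_0f$, where $x=(x_1,x_2,x_3)^{\top}$. The relations
\begin{align*}
M_0f=0,\quad xs_0-E_0f=0
\end{align*}
generate all the relations among $f_1,\ldots,f_n,s_0$. Indeed, the coefficient of $s_0$ in any relation lies in $\fm$, so it can be eliminated by the second group of relations.

We lift $f$ and $s_0$ to generators $g=(g_1,\ldots,g_n)^{\top}$ and $s$ of $\iI$. By Subsection~\ref{subsec:def}, the relations among them are generated by relations of the form
\begin{align}\label{rel}
Ng+cs=0,\quad \xi s-Eg=0.
\end{align}
Here $N$, $c$, $\xi$, $E$ are matrices over $S_R$ of sizes $n\times n$, $n\times 1$, $3\times 1$, $3\times n$, satisfying
\begin{align}\label{cong}
N\equiv M_0,\quad c\equiv 0,\quad \xi\equiv x,\quad E\equiv E_0 \mod \fm_RS_R.
\end{align}

\subsection{Two descriptions of the deformations of the flag}
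\begin{defi}
We define the functor
\begin{align*}
\mathrm{Def}_{J\subset I}\colon\cC\to\sS et
\end{align*}
by sending $T$ to the set of pairs $(\jJ_T,\iI_T)$ of deformations of $J$ and $I$ over $T$ with $\jJ_T\subset\iI_T$.
\end{defi}
Let $p\in\fm_T^{\oplus 3}$. For $F\in S_T$, we write $F(p)\in T$ for its value at $x=p$. We denote by $T_p$ the $S_T$-module $S_T/(x-p)$. For $(\jJ_T,\iI_T)\in\mathrm{Def}_{J\subset I}(T)$, the $T$-module $\iI_T/\jJ_T$ is free of rank one. So there is a unique $p$ such that
\begin{align}\label{point}
\iI_T/\jJ_T\cong T_p.
\end{align}
\begin{lem}\label{lem:first}
The functor $\mathrm{Def}_{J\subset I}$ is represented by
\begin{align*}
C:=S_B/\jJ=S_B/(\spf(\mM)).
\end{align*}
The universal point $p\in\fm_C^{\oplus 3}$ is the image of $x$.
\end{lem}
\begin{proof}
A morphism $C\to T$ is the same as a pair $(\jJ_T,p)$ such that $\jJ_T$ vanishes at $p$. An element of $\mathrm{Def}_{J\subset I}(T)$ gives such a pair by (\ref{point}).

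Conversely, let $(\jJ_T,p)$ be such a pair, and put $G_T=S_T/\jJ_T$. Since $S/J$ is Gorenstein, the $G_T$-module $\Hom_T(G_T,T)$ is isomorphic to $G_T$. Under this isomorphism, the annihilator $L\subset G_T$ of $(x-p)$ corresponds to
\begin{align*}
\Hom_T(T_p,T)\subset\Hom_T(G_T,T).
\end{align*}
Hence $L$ is a direct summand of rank one of the $T$-module $G_T$, and it reduces to the socle of $S/J$. Its preimage in $S_T$ is a deformation of $I$ satisfying (\ref{point}). For any other such deformation $\iI_T$, the module $\iI_T/\jJ_T$ is a direct summand of rank one contained in $L$, so it is equal to $L$.
\end{proof}
Forgetting $\jJ_T$ gives a morphism $R\to C$. We denote the ideal of its closed fiber by
\begin{align*}
\ff:=\fm_RC.
\end{align*}
\begin{cor}\label{cor:smoothable}
The point $[I]$ is smoothable. In particular $\dim R\ge 3d$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:Kle}, the generic point of $\Spec B$ corresponds to a geometrically reduced subscheme. Since $C$ is finite and free over $B$, there is a point of $\Spec C$ above it. The image of this point in $\Spec R$ corresponds to a closed subscheme of a geometrically reduced finite scheme, which is again geometrically reduced.
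\end{proof}
We now describe $C$ starting from $R$. We keep the notation $g,s,N,c,\xi,E$ for the images of these matrices over $S_C$.
\begin{lem}\label{lem:second}
There exist $a\in\fm_C^{\oplus n}$ and $\beta\in\fm_R^{\oplus n}$ with the following properties.

(i) The vector $g-as$ lies in $\jJ S_C$, and we have
\begin{align}\label{eq:flag}
N(p)a+c(p)=0,\quad \xi(p)-E(p)a=0.
\end{align}

(ii) The ring $C/\ff$ is the power series ring $\CC[[a]]$, and $R\to C$ induces an isomorphism $R/(\beta)\cong C/(a)$.

(iii) The matrices $N(p)$ and $E(p)$ lie in $\ff$, and $c(p)\equiv\beta$ modulo $\ff^2$.
\end{lem}
\begin{proof}
For $(\jJ_T,\iI_T)\in\mathrm{Def}_{J\subset I}(T)$, the module $\iI_T/\jJ_T$ is generated by $s$. So $\jJ_T$ is the kernel of a unique $S_T$-linear map
\begin{align}\label{quot}
\iI_T\to T_p,\quad s\mapsto 1,\quad g\mapsto a,
\end{align}
and $a$ lies in $\fm_T$ because $f$ lies in $J$. Conversely, let a deformation $\iI_T$ and vectors $p$, $a$ lying in $\fm_T$ be given. By (\ref{rel}), the map (\ref{quot}) is well defined if and only if (\ref{eq:flag}) holds. In that case its kernel is a deformation of $J$, because the quotient of $S_T$ by the kernel is an extension of $S_T/\iI_T$ by $T_p$. Regarding $p$ and $a$ as variables, we therefore have
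\begin{align*}
C\cong R[[p,a]]/\left(N(p)a+c(p),\ \xi(p)-E(p)a\right).
\end{align*}
This proves (i).

By (\ref{cong}), the derivative of $\xi(p)-E(p)a$ in $p$ at the closed point is the identity matrix. So the second equation of (\ref{eq:flag}) has a unique solution $p=p(a)$ in the maximal ideal of $R[[a]]$, and
\begin{align}\label{Cpres}
C\cong R[[a]]/\left(N(p(a))a+c(p(a))\right).
\end{align}
Modulo $\fm_R$ that equation reads $p-E_0(p)a=0$. Since $E_0$ lies in $\fm$, it is solved by $p=0$. By uniqueness, $p(a)$ lies in $\fm_RR[[a]]$. Using (\ref{cong}) and $M_0(0)=0$, $E_0(0)=0$, we see that $N(p(a))$, $E(p(a))$ and $c(p(a))$ lie in $\fm_RR[[a]]$, and that
\begin{align*}
c(p(a))\equiv c(0)\mod\fm_R^2R[[a]].
\end{align*}
We define $\beta\in\fm_R^{\oplus n}$ to be the value of $c(p(a))$ at $a=0$. Then (iii) follows from these congruences, and (ii) follows from (\ref{Cpres}).
\end{proof}

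\subsection{Comparison of the two descriptions}
Let $\mu$ be the image of $\mM$ in $C=S_B/\jJ$. Equivalently, $\mu$ is the value at $p$ of the base change $\mM_C$ of $\mM$ to $S_C$.
\begin{lem}\label{lem:compare}
The matrix $\mu$ lies in $\ff$, and there exist $U_0,V_0\in\GL_n(\CC)$ such that
\begin{align*}
N(p)\equiv U_0\,\mu\,V_0\mod\fm_C\ff.
\end{align*}
\end{lem}
\begin{proof}
We work in $S_C$, and put $g'=g-as$ and $\eta=\xi-Ea$. The vector $g'$ lies in $\jJ S_C$ and reduces to $f$, so it generates $\jJ S_C$. The relations (\ref{rel}) become
\begin{align}\label{rel2}
Ng'+(Na+c)s=0,\quad \eta s=Eg'.
\end{align}
The vector $\eta$ vanishes at $p$ by (\ref{eq:flag}), and $\eta\equiv x$ modulo $\fm_CS_C$. So it generates the ideal $(x-p)$. The vector $Na+c$ also vanishes at $p$, and it lies in $\fm_CS_C$. Expanding it in powers of $x-p$, we can write
\begin{align*}
Na+c=\rho\,\eta
\end{align*}
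for an $n\times 3$ matrix $\rho$ lying in $\fm_CS_C$. Then (\ref{rel2}) gives $(N+\rho E)g'=0$.

The matrix $N+\rho E$ reduces to $M_0$ modulo $\fm_C$, so it is a relation matrix for $g'$. The matrix $\mM_C$ is a relation matrix for $\spf(\mM_C)$. Both give minimal presentations of the ideal $\jJ S_C$, as their reductions give minimal presentations of $J$. Hence there exist $U,V\in\GL_n(S_C)$ with $N+\rho E=U\mM_CV$. Evaluating at $p$, we obtain
\begin{align*}
N(p)+\rho(p)E(p)=U(p)\,\mu\,V(p).
\end{align*}
By Lemma~\ref{lem:second} (iii), the matrix $N(p)$ lies in $\ff$, and $\rho(p)E(p)$ lies in $\fm_C\ff$. So $\mu$ lies in $\ff$, and we can take $U_0$, $V_0$ to be the reductions of $U(p)$, $V(p)$ modulo $\fm_C$.
\end{proof}

\begin{lem}\label{lem:coord}
We have $e\ge 0$, and there is an isomorphism
\begin{align}\label{Ccoord}
\CC[[M,t,a]]/(\spf(M))\stackrel{\cong}{\to}C,\quad t=(t_1,\ldots,t_e)^{\top},
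\end{align}
which sends the generic skew-symmetric matrix $M$ to $\mu$, the variables $a$ to the elements $a$ of Lemma~\ref{lem:second}, and the ideal $(M,t)$ onto $\ff$.
\end{lem}
\begin{proof}
Since $k\ge 2$, the rings $C$ and $S_B$ have the same cotangent space, of dimension $3d+6$. The elements $\mu_{ij}$, $i<j$, are linearly independent in it by Lemma~\ref{lem:generic}, and they lie in $\ff$ by Lemma~\ref{lem:compare}. By Lemma~\ref{lem:second} (ii), the $a_i$ form a basis of $\fm_C/(\ff+\fm_C^2)$. So we can complete the $\mu_{ij}$ and the $a_i$ to a basis of $\fm_C/\fm_C^2$ by elements $t_l\in\ff$. Their number is
\begin{align*}
3d+6-\binom{n}{2}-n=e.
\end{align*}
Lifting $a$ and $t$ to $S_B$, we get $S_B=\CC[[\mM,t,a]]$, and hence the isomorphism (\ref{Ccoord}). The surjection $C/(\mu,t)\to C/\ff$ is the identity of $\CC[[a]]$, so $\ff=(\mu,t)$.
\end{proof}

The next lemma computes the tangent space of $H_d$ at $[I]$.
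\begin{lem}\label{lem:indep}
The elements $\beta_1,\ldots,\beta_n$ are linearly independent in $\fm_R/\fm_R^2$.
\end{lem}
\begin{proof}
Suppose that $\lambda^{\top}\beta\in\fm_R^2$ for some $\lambda\in\CC^n$. By Lemma~\ref{lem:second} (iii), we have $\lambda^{\top}c(p)\in\ff^2$. Multiplying the first equation of (\ref{eq:flag}) by $\lambda^{\top}$ and using Lemma~\ref{lem:compare}, we obtain
\begin{align*}
\lambda^{\top}U_0\,\mu\,V_0\,a\in\ff^2+\fm_C^3.
\end{align*}
We transport this through (\ref{Ccoord}). As $\spf(M)$ lies in $(M)^2$, we get
\begin{align*}
\lambda^{\top}U_0MV_0\,a\in(M,t)^2+(M,t,a)^3
\end{align*}
in $\CC[[M,t,a]]$. The left hand side is a linear combination of the monomials $m_{ij}a_l$, so it must be zero. Since $V_0$ is invertible, this means that $\lambda^{\top}U_0M=0$ for the generic skew-symmetric matrix $M$. Therefore $\lambda^{\top}U_0=0$, and $\lambda=0$.
\end{proof}

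\begin{prop}\label{prop:slice}
Let $Q=\CC[[M,t,b]]$ and $\fa$ be as in (\ref{def:Q}), so that $\dim Q=3d+6$. There is a surjection $Q\to R$ whose kernel $\fj$ satisfies
\begin{align*}
\fj\subset\fm_Q^2,\quad \fj+(b)=\fa Q+(b).
\end{align*}
\end{prop}
\begin{proof}
By Lemma~\ref{lem:second} (ii) and Lemma~\ref{lem:coord}, we have isomorphisms
\begin{align*}
Q_0/\fa\cong C/(a)\cong R/(\beta).
\end{align*}
We lift their composition to a morphism $Q_0\to R$, and extend it to $Q$ by $b\mapsto\beta$. The resulting map is surjective, and its kernel satisfies $\fj+(b)=\fa Q+(b)$. The embedding dimension of $R/(\beta)$ is $\dim Q_0$. By Lemma~\ref{lem:indep}, that of $R$ is $\dim Q_0+n=\dim Q$. Hence $\fj\subset\fm_Q^2$.
\end{proof}

\section{Local structure of the Hilbert scheme}\label{sec:main}
In this section, we combine Proposition~\ref{prop:criterion} and Proposition~\ref{prop:slice} to prove the theorems stated in the introduction.

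\subsection{The Hilbert scheme as a critical locus}
Let $\mathcal{U}_d$ be the quotient by $\GL_d(\CC)$ of the space of tuples $(A_1,A_2,A_3,v)$, where the $A_i$ are $d\times d$ matrices and $v\in\CC^d$ generates $\CC^d$ under their action. It is a smooth variety. We use the following well-known description:
\begin{prop}\emph{(cf.~\cite{BBS})}\label{prop:crit}
The scheme $H_d$ is the scheme-theoretic critical locus of the function $\mathrm{Tr}(A_1[A_2,A_3])$ on $\mathcal{U}_d$.
\end{prop}
By the formal splitting lemma, the germ of this function at a point $z\in H_d$ is the sum of a non-degenerate quadratic form and a power series of order at least three in the remaining variables. Hence
\begin{align}\label{mincrit}
\widehat{\oO}_{H_d,z}\cong Q'/\Jac(W'),\quad W'\in\fm_{Q'}^3,
\end{align}
for a power series ring $Q'$ in $\dim T_zH_d$ variables.

\subsection{Proof of the main theorem}
\begin{thm}\label{thm:main}
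Let $J\subset S$ be an $\fm$-primary ideal with $S/J$ Gorenstein, minimally generated by $2k+1\ge 5$ elements. Let $I=J:\fm$ and $d=\dim_{\CC}S/I$. Then $[I]\in H_d$ is smoothable, $\dim T_{[I]}H_d=3d+6$, and
\begin{align*}
\widehat{\oO}_{H_d,[I]}\cong\widehat{\oO}_{P_k,0}[[t_1,\ldots,t_e]],\quad e=3d+6-\binom{2k+2}{2}.
\end{align*}
In particular, $(H_d,[I])$ is smoothly equivalent to $(P_k,0)$.
\end{thm}
\begin{proof}
The point $[I]$ is smoothable by Corollary~\ref{cor:smoothable}. Let $R=Q/\fj$ be the presentation in Proposition~\ref{prop:slice}. Since $\fj\subset\fm_Q^2$, the tangent space has dimension $\dim Q=3d+6$.

The presentation (\ref{mincrit}) of $R$ is also minimal. So there is an isomorphism $Q'\cong Q$ compatible with the maps to $R$, and we have $\fj=\Jac(W)$ for some $W\in\fm_Q^3$. This $W$ satisfies (\ref{cond:slice}) by Proposition~\ref{prop:slice}. It satisfies (\ref{cond:dim}) because
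\begin{align*}
\dim R\ge 3d=\dim Q-6
\end{align*}
by Corollary~\ref{cor:smoothable}. Therefore Proposition~\ref{prop:criterion} gives $R\cong Q/\Jac(\Phi)$, and the desired isomorphism follows from (\ref{JacPhi}).

By Artin approximation~\cite[Corollary~2.6]{Art}, the pointed schemes $(H_d,[I])$ and $(P_k\times\mathbb{A}^e,0)$ have a common \'etale neighborhood. This proves the last statement.
\end{proof}

\begin{cor}\label{cor:nbhd}
In the situation of Theorem~\ref{thm:main}, the point $[I]$ has an open neighborhood in $H_d$ which is a normal Gorenstein variety of dimension $3d$ with rational singularities. Every singular point of this neighborhood has extra dimension $6$, and is smoothly equivalent to $(P_l,0)$ for some $2\le l\le k$. The points of type $P_l$ form a non-empty locus of codimension $\binom{2l+2}{2}-6$.
\end{cor}
\begin{proof}
Using a common \'etale neighborhood, it suffices to check the corresponding statements for $P_k$. The first one was recalled in Subsection~\ref{subsec:Pfvar}. Consider a point of $P_k$ of corank $2l+2$, where $1\le l\le k$. After a change of basis, it has an invertible principal block of size $2k-2l$. Taking the Schur complement of this block identifies $P_k$, near the given point, with the product of $(P_l,0)$ and a smooth variety. The variety $P_1$ is a point. For $l\ge 2$, the embedding dimension of $P_l$ at the vertex is $\dim P_l+6$. Finally, the matrices of corank $2l+2$ have codimension $\binom{2l+2}{2}$ among all skew-symmetric matrices, and the vertex lies in their closure.
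\end{proof}

\subsection{Counterexamples to Hu's conjecture}
For $k\ge 2$, we set
\begin{align*}
d_k:=\frac{k(k+1)(2k+1)}{6}-1.
\end{align*}
Thus $d_2=4$, $d_3=13$, $d_4=29$ and $d_5=54$.
\begin{thm}\label{thm:counter}
Let $X$ be a smooth quasi-projective threefold, $k\ge 2$ and $d\ge d_k$. Then $\Hilb^d(X)$ has a smoothable point with tangent space of dimension $3d+6$, at which it is smoothly equivalent to $(P_k,0)$. In particular, Conjecture~\ref{intro:conj} is false for every $d\ge 13$.
\end{thm}
\begin{proof}
The skew-symmetric matrices of size $2k+1$ and corank at least three form a cone of codimension three. A general linear subspace of dimension three meets this cone only at the origin. So for a general skew-symmetric matrix $M_0$ of size $2k+1$, whose entries are linear forms in $x_1,x_2,x_3$, the ideal $J=(\spf(M_0))$ is $\fm$-primary. By Theorem~\ref{thm:BE} (i), the ring $S/J$ is Gorenstein, and $J$ is minimally generated by $2k+1$ forms of degree $k$. The resolution (\ref{BE}) shows that the Hilbert series of $S/J$ is
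\begin{align*}
\frac{1-(2k+1)q^k+(2k+1)q^{k+1}-q^{2k+1}}{(1-q)^3}.
\end{align*}
Its value at $q=1$ is $k(k+1)(2k+1)/6$. Hence $J:\fm$ has colength $d_k$, and Theorem~\ref{thm:main} applies to it.

We identify $S$ with the completed local ring of $X$ at some point. Let $Y\subset X$ be the disjoint union of $\Spec S/(J:\fm)$ and $d-d_k$ reduced points. The deformations of a finite subscheme split over the points of its support, and depend only on the completed local rings of $X$ at these points. So $Y$ is smoothable, and $\widehat{\oO}_{\Hilb^d(X),[Y]}$ is a power series ring in $3(d-d_k)$ variables over $\widehat{\oO}_{H_{d_k},[J:\fm]}$. Together with Artin approximation, this proves the first statement. The second one follows by taking $X=\mathbb{A}^3$ and $k=3$, and applying Lemma~\ref{lem:distinct}.
\end{proof}

\section{Examples}\label{sec:ex}
In this section, we write $x,y,z$ for the variables of $S$, and describe the first two cases of Theorem~\ref{thm:main}.

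\subsection{Katz's singularity}
The ideal
\begin{align*}
J=(xy,\ yz,\ zx,\ x^2-y^2,\ y^2-z^2)
\end{align*}
defines a Gorenstein algebra with Hilbert function $(1,3,1)$. It has five minimal generators, and $J:\fm=\fm^2$. So $k=2$, $d=4$ and $e=3$. Theorem~\ref{thm:main} gives the local model $\widehat{\Gr}(2,6)\times\mathbb{A}^3$ for $H_4$, in agreement with~\cite{Katz}.

\subsection{A counterexample from the Klein quartic}\label{subsec:klein}
Let $S$ act on $\CC[X,Y,Z]$ by contraction, and consider
\begin{align*}
F&=X^3Y+Y^3Z+Z^3X,\\
J&=(xy^2,\ yz^2,\ zx^2,\ xyz,\ x^2y-z^3,\ y^2z-x^3,\ z^2x-y^3).
\end{align*}
The seven generators of $J$ annihilate $F$. The contractions of $F$ by quadrics span all the quadrics, so $S/\mathrm{Ann}(F)$ is a Gorenstein algebra with Hilbert function $(1,3,6,3,1)$. On the other hand, $S/J$ is spanned by the ten monomials of degree at most two, together with
\begin{align*}
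x^3,\quad y^3,\quad z^3,\quad x^3y=y^3z=z^3x.
\end{align*}
Hence $J=\mathrm{Ann}(F)$. It is minimally generated by seven cubics, and
\begin{align*}
I=J:\fm=J+(x^3y)
\end{align*}
has colength $13$, with Hilbert function $(1,3,6,3)$.

By Theorem~\ref{thm:main}, the point $[I]\in H_{13}$ is smoothable, its tangent space has dimension $45=3\cdot 13+6$, and its local model is
\begin{align*}
P_3\times\mathbb{A}^{17}.
\end{align*}
Here $P_3\subset\mathbb{A}^{28}$ is the variety of skew-symmetric $8\times 8$ matrices of rank at most four. It has dimension $22$ and is defined by $28$ cubics, whereas $\widehat{\Gr}(2,6)$ is defined by $15$ quadrics. The singular locus of $P_3$ is the cone over $\Gr(2,8)$. Away from the vertex of that cone the singularity is the one predicted by Conjecture~\ref{intro:conj}. At the vertex the singularity type changes, although the dimension of the tangent space stays the same.

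\end{document}
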